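\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cost}{\mathtt{cost}}
\newcommand{\CSP}{\textnormal{\textsc{CSP}}}
\newcommand{\ListCSP}{\textnormal{\textsc{ListCSP}}}
\newcommand{\MinCostCSP}{\textnormal{\textsc{MinCostCSP}}}
\newcommand{\MinCSP}{\textnormal{\textsc{MinCSP}}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Pol}{\mathsf{Pol}}

\title{Short Proofs for the Constant-Factor Approximability of\\ Minimum Cost Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

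\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the three main theorems of DeHaan, Huang, and Lee on minimum cost constraint satisfaction problems (\MinCostCSP) over a finite domain $D$. First, a dual discriminator polymorphism yields a $|D|$-approximation. Second, without a conservative near-unanimity (NU) polymorphism, every constant factor is NP-hard to achieve. Third, every language containing all permutation relations falls into one of these two cases. The original proofs use local consistency, the characterization of bounded width, hardness results for two different problems, and the classification of homogeneous algebras. Our proofs use no theorem of universal algebra. Their only outside ingredients are the polynomial-time solvability of linear programs and the NP-hardness of Label Cover.
\end{abstract}

\section{Introduction}

A constraint satisfaction problem (CSP) asks for a labeling of variables by elements of a finite domain $D$ that obeys a given list of constraints. When the constraints must come from a fixed \emph{constraint language} $\Gamma$, the complexity of the problem is governed by the \emph{polymorphisms} of $\Gamma$, which are the operations that combine solutions into new solutions. This point of view led to the dichotomy theorem of Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20}.

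Optimization versions of the problem come in two kinds. In the first, constraints may be violated; for example, \MinCSP\ minimizes the number of violations. In the second, the constraints are strict and one pays for the labels. This paper is about the basic problem of the second kind, \MinCostCSP, in which each variable-label pair has a price and we want a cheapest solution. Vertex cover and the Nearest Codeword problem are special cases. DeHaan, Huang, and Lee~\cite{DHL25} proved a sufficient condition for $\MinCostCSP(\Gamma)$ to have a constant-factor approximation, a necessary condition, and a dichotomy in which the two meet.

\paragraph{Our contribution}
We reprove all three of their theorems, at full strength, by direct arguments. The statements are theirs, and our contribution is the proofs. We start with the algorithm.

\begin{theorem}[{\cite[Theorem 1.1]{DHL25}}]\label{thm:algo}
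If the dual discriminator preserves a constraint language $\Gamma$ over $D$, then $\MinCostCSP(\Gamma)$ has a polynomial-time $|D|$-approximation algorithm.
\end{theorem}

Both algorithms in~\cite{DHL25} decompose the constraints into binary ones, enforce $(2,3)$-minimality, and rely on a classification of the binary relations preserved by the dual discriminator. We need none of these steps. One application of the dual discriminator shows that overwriting an assignment with a consistent set of labels, closed under implications, never breaks a satisfied constraint. Our rounding is a sequence of such overwrites.

\begin{theorem}[{\cite[Theorems 1.2 and 4.1]{DHL25}}]\label{thm:hard}
If a constraint language $\Gamma$ has no conservative NU polymorphism, then approximating $\MinCostCSP(\Gamma)$ within a factor $\alpha$ is NP-hard for every constant $\alpha \geq 1$.
\end{theorem}

The saving is largest here. The proof in~\cite{DHL25} follows the proof for \MinCSP\ by Dalmau, Krokhin, and Manokaran~\cite{DKM18} and has two cases. For languages of unbounded width, it uses the Barto--Kozik theorem~\cite{BK14} to pp-interpret linear equations and reduces from Nearest Codeword. For languages of bounded width, it uses a structural lemma of~\cite{DKM18} to define long disjunctions and reduces from hypergraph vertex cover~\cite{DGKR05}.

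Our observation is that there is no need to find out which relation $\Gamma$ can express. Any gadget will do that rejects the all-zero Boolean vector and accepts the vectors with exactly one $1$. A minimal unsatisfiable set of NU equations provides such a gadget, and one standard reduction from Label Cover finishes the proof. The hardness of Label Cover is not an added ingredient, since the result of~\cite{DGKR05} is itself derived from it.

\begin{theorem}[{\cite[Theorems 1.3 and 5.2]{DHL25}}]\label{thm:perm}
Suppose that a constraint language $\Gamma$ over $D$ includes every permutation relation. If $\Gamma$ has an NU polymorphism, then it has a conservative majority polymorphism and $\MinCostCSP(\Gamma)$ is $|D|$-approximable. If it has none, then every constant factor is NP-hard to achieve.
\end{theorem}

The original proof goes through Marchenkov's classification of homogeneous algebras~\cite{Mar82} and Dalmau's analysis of it~\cite{Dal05}. We instead build the dual discriminator from the NU polymorphism by one identification of variables and two explicit compositions.

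\paragraph{Related work}
Khanna et al.~\cite{KSTW01} settled the approximability of Boolean \MinCostCSP, and Takhanov~\cite{Tak10} settled exact solvability over all finite domains. Besides the theorems above, \cite{DHL25} contains a three-element example showing that, under the Unique Games Conjecture, an NU polymorphism does not guarantee a constant factor. We do not revisit that example. Kozik and \v{Z}ivn\'y~\cite{KZ26} recently obtained a dichotomy for languages with a conservative majority polymorphism. Their randomized algorithm goes beyond the dual discriminator and is considerably more involved than those of~\cite{DHL25}. Hell et al.~\cite{HMNR26} treat the case in which $\Gamma$ is a graph. Both papers quote Theorem~\ref{thm:hard} from~\cite{DHL25}, and we know of no other proof of Theorem~\ref{thm:hard} or Theorem~\ref{thm:perm}.

Several of our tools are classical. Implication graphs and propagation come from algorithms for 2-SAT~\cite{EIS76, APT79}. They were applied to minimum cost 2-SAT by Gusfield and Pitt~\cite{GP92} and to implicational, or 0/1/all, constraints in~\cite{Kir93, CCJ94}. From~\cite{DHL25} we take the threshold $1/|D|$ and the idea that LP values do not decrease along implications. Our Lemma~\ref{lem:overwrite} plays the role of their Lemma~3.5.

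Our gadget is built on the indicator instance of Jeavons, Cohen, and Gyssens~\cite{JCG97}. Its analysis is a form of the standard argument, going back to Baker and Pixley~\cite{BP75}, that the absence of NU operations yields indecomposable relations of large arity (see also~\cite{Zhu11}). The set system in our reduction is the constant-alphabet version of that of Lund and Yannakakis~\cite{LY94}. Arora et al.~\cite{ABSS97} exploited the gap between exact covers and arbitrary covers to prove the hardness of Nearest Codeword. We show that their idea applies to every language without a conservative NU polymorphism.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:algo} and~\ref{sec:hard}, which are independent of each other, prove Theorems~\ref{thm:algo} and~\ref{thm:hard}. Section~\ref{sec:perm} deduces Theorem~\ref{thm:perm}.

\section{Preliminaries}\label{sec:prelim}

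\subsection{CSPs with lists and costs}

We write $[n] = \{1, \ldots, n\}$. The domain $D$ is a finite set of \emph{labels}. The theorems are trivial for $|D| = 1$, so we assume $|D| \geq 2$. As in~\cite{DHL25}, a \emph{constraint language} $\Gamma$ is a finite set of relations over $D$.

\begin{definition}
A $\CSP(\Gamma)$ instance consists of a finite set $V$ of variables and finitely many constraints $R(v_1, \ldots, v_m)$, where $R \in \Gamma$ has arity $m$ and $v_1, \ldots, v_m \in V$. An \emph{assignment} $A: V \to D$ \emph{satisfies} this constraint if $(A(v_1), \ldots, A(v_m)) \in R$. A \emph{solution} is an assignment satisfying all constraints. In a $\ListCSP(\Gamma)$ instance, each variable also has a \emph{list} of permitted labels, which solutions must respect.
\end{definition}

\begin{definition}
A $\MinCostCSP(\Gamma)$ instance $I$ is a $\CSP(\Gamma)$ instance with a function $\cost: V \times D \to \mathbb{Q}_{\geq 0} \cup \{\infty\}$. An assignment $A$ costs $\sum_{v \in V} \cost(v, A(v))$, and $\Opt(I)$ is the least cost of a solution. An \emph{$\alpha$-approximation algorithm} runs in polynomial time and, whenever $I$ has a solution, returns one of cost at most $\alpha \cdot \Opt(I)$.
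\end{definition}

\subsection{Polymorphisms}

\begin{definition}
An operation $f: D^n \to D$ \emph{preserves} $R \subseteq D^m$ if, for every $m \times n$ matrix whose columns lie in $R$, applying $f$ to each row gives a tuple in $R$. The operations that preserve all relations of $\Gamma$ are its \emph{polymorphisms}, and they form the set $\Pol(\Gamma)$.
\end{definition}

The set $\Pol(\Gamma)$ contains the projections and is closed under composition. If $f \in \Pol(\Gamma)$ and the assignments $A_1, \ldots, A_n$ satisfy a constraint, then so does the assignment $f(A_1, \ldots, A_n)$, defined pointwise.

\begin{definition}
An operation is \emph{conservative} if its output is always one of its inputs. An operation of arity $n \geq 3$ is a \emph{near-unanimity (NU)} operation if it outputs $a$ whenever at least $n-1$ inputs equal $a$. A \emph{majority} operation is a ternary NU operation. The \emph{dual discriminator} is the conservative majority operation
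\[
d(x, y, z) = \begin{cases} y & \text{if } y = z, \\ x & \text{if } y \neq z. \end{cases}
\]
Equivalently, $d$ is the majority operation that returns its first input on every triple of distinct labels.
\end{definition}

\section{An algorithm for the dual discriminator}\label{sec:algo}

In this section $d \in \Pol(\Gamma)$, and $I$ is a $\MinCostCSP(\Gamma)$ instance with variable set $V$. We prove the overwriting lemma in Section~\ref{subsec:overwrite} and use it to round a linear program in Section~\ref{subsec:lp}.

\subsection{Implications and overwriting}\label{subsec:overwrite}

A \emph{literal} is a pair $(v, a) \in V \times D$. We identify a partial assignment with its set of literals.

\begin{definition}
The \emph{implication graph} of $I$ has the literals as vertices. It has an arc $(u, a) \to (v, b)$ if, for some single constraint $C$ of $I$, every assignment that satisfies $C$ and gives $a$ to $u$ gives $b$ to $v$. (This may hold vacuously.) Let $K(\ell)$ be the set of literals reachable from $\ell$, including $\ell$. The literal $\ell$ is \emph{consistent} if $K(\ell)$ is a partial assignment, that is, if it has at most one literal for each variable.
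\end{definition}

The graph can be built in polynomial time, because testing an arc against $C$ involves only $u$, $v$ and the variables of $C$. For an assignment $A$ and a partial assignment $K$, let $A \triangleleft K$ be the assignment that equals $K$ where $K$ is defined and equals $A$ elsewhere.

\begin{lemma}\label{lem:overwrite}
Let $\ell$ be consistent. If $A$ satisfies a constraint $C$ of $I$, then so does $A \triangleleft K(\ell)$.
\end{lemma}
\begin{proof}
Take $(u, a) \in K(\ell)$, and let $T$ be the set of assignments that satisfy $C$ and give $a$ to $u$. This set is nonempty, since otherwise $(u, a)$ would have an arc to every literal and $\ell$ would be inconsistent. Choose $B \in T$ that differs from $A$ on as few variables as possible.

Suppose $B(v) \neq A(v)$. If some $B' \in T$ had $B'(v) \neq B(v)$, then $d(A, B, B') \in T$ would agree with $A$ wherever $B$ does, and also at $v$. This contradicts the choice of $B$. Hence $(u, a) \to (v, B(v))$ is an arc, and $(v, B(v)) \in K(\ell)$.

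So passing from $A$ to $B$ keeps $C$ satisfied, gives $a$ to $u$, and changes variables only to their labels in $K(\ell)$. Doing this for each literal of $K(\ell)$ in turn leads to $A \triangleleft K(\ell)$.
\end{proof}

\subsection{Rounding a linear program}\label{subsec:lp}

The following linear program has a variable $p_\ell \geq 0$ for each literal $\ell$. Literals of infinite cost are omitted from the objective.
\begin{equation}\label{eq:lp}
\begin{aligned}
\text{minimize} \quad & \textstyle\sum_{\ell} \cost(\ell) \cdot p_\ell \\
\text{subject to} \quad & \textstyle\sum_{a \in D} p_{(v, a)} = 1 && \text{for every } v \in V, \\
& p_\ell \leq p_{\ell'} && \text{for every arc } \ell \to \ell', \\
& p_\ell = 0 && \text{if $\ell$ is inconsistent or } \cost(\ell) = \infty.
\end{aligned}
\end{equation}

\begin{algorithm}[ht]
\caption{Rounding by overwriting}\label{alg:round}
\begin{algorithmic}[1]
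\State Compute an optimal solution $p$ of~\eqref{eq:lp}.
\State For each $v \in V$, choose a literal $\ell_v \in \{v\} \times D$ with $p_{\ell_v} \geq 1/|D|$.
\State Let $A$ be any assignment. \label{line:start}
\State For each $v \in V$, in a fixed order, set $A \gets A \triangleleft K(\ell_v)$.
\State \Return $A$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Suppose first that $I$ has a solution of finite cost, and let $A^*$ be an optimal one. No arc leaves the set of literals $A^*$. Thus every $\ell \in A^*$ has $K(\ell) \subseteq A^*$ and is consistent. The indicator vector of $A^*$ is therefore feasible for~\eqref{eq:lp}, so the optimum of~\eqref{eq:lp} is at most $\Opt(I)$. Each $\ell_v$ exists by averaging and is consistent because $p_{\ell_v} > 0$. Hence Algorithm~\ref{alg:round} is well defined, and it runs in polynomial time.

Every variable is overwritten at least once, so the output does not depend on the assignment chosen in Line~\ref{line:start}. To check a given constraint $C$, we may therefore suppose that the starting assignment satisfies $C$. By Lemma~\ref{lem:overwrite}, the output satisfies $C$ too. Thus the output $A$ is a solution.

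Every literal $\ell \in A$ is reachable from some $\ell_v$, so $p_\ell \geq 1/|D|$. It follows that
\[
\sum_{\ell \in A} \cost(\ell) \;\leq\; |D| \sum_{\ell \in A} \cost(\ell) \cdot p_\ell \;\leq\; |D| \cdot \Opt(I).
\]

Finally, if the algorithm does not produce a solution of finite cost, then none exists and any solution is optimal. Running it again with all costs set to zero finds a solution if there is one.
\end{proof}

\section{Necessity of a conservative NU polymorphism}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by constructing a gadget in Section~\ref{subsec:gadget} and inserting it into a reduction from Label Cover in Section~\ref{subsec:reduction}.

\subsection{A gadget from the NU equations}\label{subsec:gadget}

\begin{definition}\label{def:gadget}
Let $a, b \in D$ be distinct. An \emph{$(a, b)$-gadget} with $r$ terminals is a $\ListCSP(\Gamma)$ instance with $r$ distinct designated variables, the \emph{terminals}, each having the list $\{a, b\}$, such that:
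\begin{enumerate}
\item[(i)] every solution gives $b$ to at least one terminal;
\item[(ii)] for each terminal, some solution gives $b$ to it and $a$ to all other terminals.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:gadget}
Suppose that $\Gamma$ has no conservative NU polymorphism. For every $k \geq 1$ there are distinct $a, b \in D$ such that an $(a, b)$-gadget with $r$ terminals exists for each $r \in [k]$.
\end{lemma}
\begin{proof}
Let $n = k|D|^2$. Consider the $\ListCSP(\Gamma)$ instance whose variables are the tuples $x \in D^n$, the list of $x$ being the set of its entries. For every $R \in \Gamma$ and every matrix with $n$ columns, all in $R$, impose $R$ on the rows of the matrix. The solutions $f: D^n \to D$ are exactly the conservative $n$-ary polymorphisms of $\Gamma$.

Call $x \in D^n$ \emph{nearly constant}, of \emph{type} $(a, b)$, if one entry is $b$ and all others are $a$, where $a \neq b$. A solution $f$ is \emph{correct} at such an $x$ if $f(x) = a$; otherwise $f(x) = b$. A solution that is correct at all nearly constant tuples would be a conservative NU polymorphism. So there is an inclusion-minimal set $W$ of nearly constant tuples such that no solution is correct on all of $W$.

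For each $i \in [n]$, the $i$-th projection is a solution, and it is incorrect only at tuples whose exceptional entry is in position $i$. Thus $W$ contains such a tuple for every $i$, and $|W| \geq n$. There are fewer than $|D|^2$ types, so some $k$ tuples of $W$ share a type $(a, b)$.

Take $r$ of these tuples as terminals, and shrink the list of every other tuple of $W$ to its majority label. Property (i) holds because no solution is correct on all of $W$. For a terminal $x$, minimality gives a solution that is correct on $W \setminus \{x\}$. It respects the shrunken lists and must be incorrect at $x$, which proves (ii).
\end{proof}

\begin{remark}
Definition~\ref{def:gadget} says nothing about patterns with two or more $b$'s. For $(a, b) = (0, 1)$, both $x_1 \vee \cdots \vee x_r$ and $x_1 \oplus \cdots \oplus x_r = 1$ have properties (i) and (ii). This is why disjunctions and linear equations, the two cases of~\cite{DHL25}, need no separate treatment.
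\end{remark}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{subsec:reduction}

\begin{definition}
A \emph{Label Cover} instance with alphabet $[q]$ is a bipartite multigraph $(U, U', E)$ without isolated vertices, together with a map $\pi_e: [q] \to [q]$ for each edge $e$. A labeling $\sigma: U \cup U' \to [q]$ \emph{satisfies} the edge $e = (u, v)$, where $u \in U$ and $v \in U'$, if $\pi_e(\sigma(u)) = \sigma(v)$.
\end{definition}

We use the standard consequence of the PCP theorem and parallel repetition.

\begin{theorem}[\cite{AS98, ALMSS98, Raz98}]\label{thm:lc}
For every $\epsilon > 0$ there is a $q$ such that it is NP-hard to distinguish Label Cover instances with alphabet $[q]$ in which some labeling satisfies all edges from those in which every labeling satisfies at most an $\epsilon$ fraction of the edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $\alpha \geq 1$. Take $q$ from Theorem~\ref{thm:lc} with $\epsilon = 1/(9\alpha^2)$, and take $a$, $b$ and the gadgets from Lemma~\ref{lem:gadget} with $k = 2q$. All of these depend only on $\Gamma$ and $\alpha$.

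Given a Label Cover instance, create a variable $x_{w, i}$ with list $\{a, b\}$ for each vertex $w$ and each $i \in [q]$. For each edge $e = (u, v)$ and each $S \subseteq [q]$, let
\[
H(e, S) = \{x_{u, i} \mid \pi_e(i) \in S\} \cup \{x_{v, j} \mid j \notin S\}.
\]
This set has between $1$ and $2q$ elements. Add a copy of an $(a, b)$-gadget whose terminals are the variables in $H(e, S)$ and whose other variables are new. Set $\cost(x_{w, i}, b) = \deg(w)$. A label outside the list of its variable costs $\infty$, and all remaining costs are $0$. This defines a $\MinCostCSP(\Gamma)$ instance $I$ in polynomial time.

\emph{Completeness.} Suppose that $\sigma$ satisfies all edges. Give $b$ to each $x_{w, \sigma(w)}$ and $a$ to every other $x_{w, i}$. Exactly one variable of $H(e, S)$ receives $b$: it is $x_{u, \sigma(u)}$ if $\sigma(v) \in S$, and $x_{v, \sigma(v)}$ otherwise. By (ii), the assignment extends to a solution of every gadget. Hence $\Opt(I) \leq \sum_w \deg(w) = 2|E|$.

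\emph{Soundness.} Suppose that $I$ has a solution $A$ of cost at most $2\alpha|E|$. Then $A$ respects all lists. Put $L_w = \{i \mid A(x_{w, i}) = b\}$. For an edge $e = (u, v)$, property (i) gives a variable with label $b$ in $H(e, L_v)$. It cannot be an $x_{v, j}$ with $j \notin L_v$, so
\[
\pi_e(i) \in L_v \quad \text{for some } i \in L_u.
\]
In particular, every $L_w$ is nonempty. Choose each $\sigma(w)$ from $L_w$ uniformly and independently. Then $e$ is satisfied with probability at least $1/(|L_u||L_v|)$. The cost of $A$ equals $\sum_{(u, v) \in E} (|L_u| + |L_v|)$. So at least half of the edges have $|L_u| + |L_v| \leq 4\alpha$, and hence $|L_u||L_v| \leq 4\alpha^2$. The expected fraction of satisfied edges is therefore at least $1/(8\alpha^2) > \epsilon$.

An $\alpha$-approximation algorithm thus returns a solution of cost at most $2\alpha|E|$ in the first case of Theorem~\ref{thm:lc} and cannot do so in the second.
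\end{proof}

The proof is unchanged if $\infty$ is replaced by any number larger than $2\alpha|E|$, so the theorem also holds when all costs are finite.

\section{Application: The dichotomy for languages with permutation relations}\label{sec:perm}

\begin{definition}
The \emph{permutation relations} over $D$ are the graphs $\{(a, \tau(a)) \mid a \in D\}$ of the permutations $\tau$ of $D$.
\end{definition}

If $\Gamma$ includes all of them, then every $f \in \Pol(\Gamma)$ and every permutation $\tau$ satisfy
\begin{equation}\label{eq:sym}
f(\tau(x_1), \ldots, \tau(x_n)) = \tau(f(x_1, \ldots, x_n)).
\end{equation}
The next lemma can be read off from the classifications of Post~\cite{Pos41} and Marchenkov~\cite{Mar82}. Our direct proof begins by splitting a minimal winning coalition, a device familiar from proofs of Arrow's theorem. It does not assume that the NU polymorphism is conservative.

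\begin{lemma}\label{lem:nu-to-d}
If $\Gamma$ includes every permutation relation and has an NU polymorphism $f$, then $d \in \Pol(\Gamma)$.
\end{lemma}
\begin{proof}
We first construct a majority polymorphism. Let $n$ be the arity of $f$, and fix distinct $a, b \in D$. Choose an inclusion-minimal $J \subseteq [n]$ such that $f$ outputs a label $c \neq a$ on the tuple with $b$ on $J$ and $a$ elsewhere. Since $f$ is NU, such a set exists and $|J| \geq 2$. Split $J$ into nonempty parts $J_1$ and $J_2$. Let $g(x, y, z)$ be the value of $f$ on the tuple with $x$ on $J_1$, $y$ on $J_2$, and $z$ elsewhere. Then
\[
g(b, a, a) = g(a, b, a) = a, \qquad g(b, b, a) = c, \qquad g(c, c, a) = b.
\]
The first two values come from the minimality of $J$. The last comes from~\eqref{eq:sym}, with $\tau$ exchanging $b$ and $c$ (the identity if $b = c$). Also $g(x, x, x) = x$ for all $x$. Therefore the polymorphism
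\[
m(x, y, z) = g\big(g(x, y, z),\, g(x, y, z),\, z\big)
\]
has $m(a, a, a) = m(b, a, a) = m(a, b, a) = a$ and $m(b, b, a) = b$. By~\eqref{eq:sym}, these equations hold for every pair of distinct labels, so $m$ is a majority operation.

If $|D| = 2$, then $m = d$. Otherwise take distinct labels $a_1, a_2, a_3$. After reordering the arguments of $m$ together with these labels, we may assume that $a_0 = m(a_1, a_2, a_3)$ is neither $a_2$ nor $a_3$. Applying~\eqref{eq:sym} with $\tau$ exchanging $a_0$ and $a_1$ (again possibly the identity) gives $m(a_0, a_2, a_3) = a_1$. Now the polymorphism
\[
m\big(m(x, y, z),\, y,\, z\big)
\]
is a majority operation that maps $(a_1, a_2, a_3)$ to $a_1$. By~\eqref{eq:sym}, it returns its first input on every triple of distinct labels, so it equals $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
If $\Gamma$ has an NU polymorphism, then by Lemma~\ref{lem:nu-to-d} it has the conservative majority polymorphism $d$, and Theorem~\ref{thm:algo} gives a $|D|$-approximation. Otherwise it has no conservative NU polymorphism, and Theorem~\ref{thm:hard} applies.
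\end{proof}

\begin{thebibliography}{ALM+98}

\bibitem[ABSS97]{ABSS97}
S.~Arora, L.~Babai, J.~Stern, and Z.~Sweedyk.
The hardness of approximate optima in lattices, codes, and systems of linear equations.
\emph{J. Comput. Syst. Sci.}, 54(2), 1997.

\bibitem[ALM+98]{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{J. ACM}, 45(3), 1998.

\bibitem[APT79]{APT79}
B.~Aspvall, M.~F. Plass, and R.~E. Tarjan.
A linear-time algorithm for testing the truth of certain quantified Boolean formulas.
\emph{Inf. Process. Lett.}, 8(3), 1979.

\bibitem[AS98]{AS98}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: A new characterization of NP.
\emph{J. ACM}, 45(1), 1998.

\bibitem[BK14]{BK14}
L.~Barto and M.~Kozik.
Constraint satisfaction problems solvable by local consistency methods.
\emph{J. ACM}, 61(1), 2014.

\bibitem[BP75]{BP75}
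K.~A. Baker and A.~F. Pixley.
Polynomial interpolation and the Chinese remainder theorem for algebraic systems.
\emph{Math. Z.}, 143, 1975.

\bibitem[Bul17]{Bul17}
A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{FOCS}, 2017.

\bibitem[CCJ94]{CCJ94}
M.~C. Cooper, D.~A. Cohen, and P.~G. Jeavons.
Characterising tractable constraints.
\emph{Artif. Intell.}, 65(2), 1994.

\bibitem[Dal05]{Dal05}
V.~Dalmau.
A new tractable class of constraint satisfaction problems.
\emph{Ann. Math. Artif. Intell.}, 44, 2005.

\bibitem[DGKR05]{DGKR05}
I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev.
A new multilayered PCP and the hardness of hypergraph vertex cover.
\emph{SIAM J. Comput.}, 34(5), 2005.

\bibitem[DHL25]{DHL25}
I.~DeHaan, N.~Huang, and E.~Lee.
On the constant-factor approximability of minimum cost constraint satisfaction problems.
In \emph{APPROX}, 2025. Statement numbers refer to arXiv:2507.08693.

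\bibitem[DKM18]{DKM18}
V.~Dalmau, A.~Krokhin, and R.~Manokaran.
Towards a characterization of constant-factor approximable finite-valued CSPs.
\emph{J. Comput. Syst. Sci.}, 97, 2018. arXiv:1610.01019.

\bibitem[EIS76]{EIS76}
S.~Even, A.~Itai, and A.~Shamir.
On the complexity of timetable and multicommodity flow problems.
\emph{SIAM J. Comput.}, 5(4), 1976.

\bibitem[GP92]{GP92}
D.~Gusfield and L.~Pitt.
A bounded approximation for the minimum cost 2-SAT problem.
\emph{Algorithmica}, 8, 1992.

\bibitem[HMNR26]{HMNR26}
P.~Hell, M.~Mastrolilli, M.~Nevisi, and A.~Rafiey.
Approximability and inapproximability of minimum cost homomorphism.
arXiv:2612.17749, 2026.

\bibitem[JCG97]{JCG97}
P.~Jeavons, D.~Cohen, and M.~Gyssens.
Closure properties of constraints.
\emph{J. ACM}, 44(4), 1997.

\bibitem[Kir93]{Kir93}
L.~M. Kirousis.
Fast parallel constraint satisfaction.
\emph{Artif. Intell.}, 64(1), 1993.

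\bibitem[KSTW01]{KSTW01}
S.~Khanna, M.~Sudan, L.~Trevisan, and D.~P. Williamson.
The approximability of constraint satisfaction problems.
\emph{SIAM J. Comput.}, 30(6), 2001.

\bibitem[KZ26]{KZ26}
M.~Kozik and S.~\v{Z}ivn\'y.
Constant-factor approximation of MinCostCSP with a conservative majority polymorphism.
arXiv:2607.10667, 2026.

\bibitem[LY94]{LY94}
C.~Lund and M.~Yannakakis.
On the hardness of approximating minimization problems.
\emph{J. ACM}, 41(5), 1994.

\bibitem[Mar82]{Mar82}
S.~S. Marchenkov.
Homogeneous algebras.
\emph{Problemy Kibernetiki}, 39, 1982.

\bibitem[Pos41]{Pos41}
E.~L. Post.
\emph{The Two-Valued Iterative Systems of Mathematical Logic}.
Princeton University Press, 1941.

\bibitem[Raz98]{Raz98}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM J. Comput.}, 27(3), 1998.

\bibitem[Tak10]{Tak10}
R.~Takhanov.
A dichotomy theorem for the general minimum cost homomorphism problem.
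In \emph{STACS}, 2010.

\bibitem[Zhu11]{Zhu11}
D.~Zhuk.
The existence of a near-unanimity function is decidable.
arXiv:1108.1671, 2011.

\bibitem[Zhu20]{Zhu20}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{J. ACM}, 67(5), 2020.

\end{thebibliography}

\end{document}
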